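# Three-Dimensional Conversion of Dark Photon Dark Matter and Solar Gravitational Waves without Velocity Suppression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the gravitational waves emitted when kinetically mixed dark photon dark matter passes through a magnetized star. The existing calculation is one dimensional and keeps only the Maxwell part of the stress tensor. We show that the Proca mass term is required by energy-momentum conservation and dominates at small velocity $v$. In planar geometry it raises the conversion probability by $(1+v)^2/4v^2\simeq2.5\times10^5$. We derive the three-dimensional amplitude for an arbitrary internal magnetic field, including the response of the stellar plasma. Above the stellar oscillation frequencies, the luminosity is independent of $v$ and is fixed by the magnetic energy spectrum at a wavenumber equal to the dark photon mass. At lower frequencies the conversion is resonant at the quadrupole modes, and below these modes the leading amplitude cancels. For the benchmark solar field we obtain the strain in closed form, with a maximum of $6\times10^{-26}\,\epsilon$ at 0.42 Hz, where $\epsilon$ is the kinetic mixing. We also derive a sharp upper bound on the nonresonant strain for all internal fields of given energy.

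## I. Introduction

Photons and gravitational waves (GWs) convert into each other in a magnetic field [1, 2]. Ai, He, Liu, Ma and Wang [3] pointed out that dark photon dark matter (DPDM) does the same in the Sun, where kinetic mixing induces a sterile magnetic field $\mathbf B_{\rm S}$. They showed that the WKB approximation fails for this process. Following Ref. [4], they replaced it with a unitary evolution along straight lines, which gives

$$P_{\rm UE}=\frac{\kappa^2v}{(1+v)^2}\left|\int dz\,B_{\rm S}(z)\,e^{i(k-\omega)z}\right|^2 . \tag{1}$$

Here $\kappa^2=16\pi G$, $k=v\omega$ and $\kappa B_{\rm S}\ll\omega$. The resulting strain is proportional to $v\sim10^{-3}$. To our knowledge, this is the only calculation of the solar signal.

Several related problems have been treated. Axion-photon conversion beyond the WKB approximation was studied in Refs. [5, 6], with the reflected wave included in Ref. [5]. The three-dimensional Gertsenshtein effect for ordinary photons was solved in Refs. [7, 8]. Graviton conversion into massless dark photons was considered in Refs. [9, 10]. The Proca stress tensor is standard (see, e.g., Ref. [11]), and magnetohydrodynamics (MHD) with a dark photon was developed in Refs. [12, 13]. The coupling between solar oscillations and GWs was studied in Refs. [14–16].

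In this work we add three ingredients to the calculation of Ref. [3].

- The mass term of the stress tensor sources GWs even for dark matter at rest, which removes the factor $v$ from the strain.
- Near the peak of the signal the GW wavelength is comparable to the solar radius. We therefore solve the radiation problem in three dimensions.
- The dark matter exerts a force on the magnetized plasma. The resulting motion radiates at the same order as the fields do at millihertz frequencies.

The paper is organized as follows. Sec. II gives the Lagrangian and the conserved stress tensor. Sec. III derives the conversion amplitude and the luminosity. Sec. IV takes the planar limit and compares it with Eq. (1). Sec. V gives the solar strain, its resonances and its upper bound. Sec. VI contains our conclusions.

## II. Dark Photon Lagrangian and Stress Tensor

We use Heaviside–Lorentz units with $\hbar=c=1$ and signature $(+,-,-,-)$. In the flavor basis,

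$$\mathcal L=-\tfrac14F_{\rm I}^2-\tfrac14F_{\rm S}^2+\tfrac12m^2A'_\mu A'^\mu-J_\mu A_{\rm I}^\mu,\qquad A'\equiv A_{\rm S}-\epsilon A_{\rm I}. \tag{2}$$

Only the interactive field $A_{\rm I}$ couples to matter. Up to $O(\epsilon^2)$ and the sign convention for $J$, this is the Lagrangian of Ref. [3]. The equations of motion are

$$\partial_\mu F_{\rm S}^{\mu\nu}=-m^2A'^\nu,\qquad \partial_\mu F_{\rm I}^{\mu\nu}=J^\nu+\epsilon m^2A'^\nu , \tag{3}$$

and they imply $\partial_\mu A'^\mu=0$.

Varying the second and third terms of Eq. (2) with respect to the metric gives the dark stress tensor,

$$T_{\rm D}^{\mu\nu}=-F_{\rm S}^{\mu\alpha}F_{{\rm S}\;\alpha}^{\;\nu}+\tfrac14\eta^{\mu\nu}F_{\rm S}^2+m^2\left(A'^\mu A'^\nu-\tfrac12\eta^{\mu\nu}A'^2\right). \tag{4}$$

The term proportional to $m^2$ is absent from Ref. [3]. By Eq. (3), the divergence of the Maxwell terms is $m^2F_{\rm S}^{\nu\alpha}A'_\alpha$. The divergence of the mass term is $-m^2(F_{\rm S}-\epsilon F_{\rm I})^{\nu\alpha}A'_\alpha$. Writing $T_\star$ for the stress tensor of matter and $A_{\rm I}$ together, we have

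$$\partial_\mu T_{\rm D}^{\mu\nu}=\epsilon m^2F_{\rm I}^{\nu\alpha}A'_\alpha=-\partial_\mu T_\star^{\mu\nu}. \tag{5}$$

The total is conserved, as the Einstein equation requires. Without the mass term it is not.

We model the star as a static, nonrotating, Newtonian fluid of density $\rho_\star$ that obeys ideal MHD. Its magnetic field $\mathbf B$ is arbitrary but confined to the conducting interior, a ball of radius $R$. As in Ref. [3], the gauss-level exterior field of the Sun is dropped. We work to first order in $\epsilon$, in the dark matter amplitude and in the radiated metric. We also neglect gravitational focusing of the dark matter. The expansion parameter for this is $GM_\odot m/v\simeq0.03\,(f/{\rm Hz})$, where $f=m/2\pi$.

## III. Dark Photon to Gravitational Wave Conversion in Three Dimensions

### A. Static field and plasma response

Let $\tilde{\mathbf B}(\mathbf q)=\int d^3x\,e^{-i\mathbf q\cdot\mathbf x}\,\mathbf B$, and let $\bar{\mathbf A}'$ be the static part of $\mathbf A'$. Eq. (3) and the relation $\nabla\times\bar{\mathbf A}'=\mathbf B_{\rm S}-\epsilon\mathbf B$ give

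$$m^2\bar{\mathbf A}'=-\nabla\times\mathbf B_{\rm S},\qquad \tilde{\mathbf B}_{\rm S}(\mathbf q)=\frac{\epsilon m^2}{q^2+m^2}\,\tilde{\mathbf B}(\mathbf q). \tag{6}$$

The second relation agrees with Ref. [3]. The first shows that the sterile magnetic field comes with a static potential, which enters Eq. (4).

The incident dark matter wave is

$$\delta\mathbf A'=\mathbf a\,e^{i\mathbf k\cdot\mathbf x-i\omega t},\qquad \omega^2=k^2+m^2,\qquad \mathbf v=\mathbf k/\omega ,$$

with the real part understood. The vector $\mathbf a$ is arbitrary, so the longitudinal polarization is included. Eq. (3) shows that $A'$ is sourced by $-\epsilon J$, and the induced current is itself $O(\epsilon)$. The wave is therefore undistorted, and $\delta A_{\rm S}=\delta A'$, up to $O(\epsilon^2)$.

By Eq. (5), the wave exerts a force density

$$\mathbf f=-\epsilon m^2\,\delta\mathbf A'\times\mathbf B \tag{7}$$

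on the star. The fluid displacement $\boldsymbol\xi$ and the frozen-in field then obey

$$(\hat O-\omega^2)\,\boldsymbol\xi=\mathbf f/\rho_\star,\qquad \delta\mathbf B=\nabla\times(\boldsymbol\xi\times\mathbf B). \tag{8}$$

Here $\hat O$ is the usual adiabatic oscillation operator, which contains pressure, gravity and magnetic forces. It is self-adjoint for the product $\langle\boldsymbol\xi,\boldsymbol\eta\rangle=\int d^3x\,\rho_\star\,\boldsymbol\xi^*\cdot\boldsymbol\eta$ [17].

The plasma screens the electric field in its own rest frame, but it can still move and carry the field lines with it. Electromagnetic waves outside the star contribute no stress at linear order, because $\mathbf B=0$ there.

### B. The radiation field

Consider an observer at distance $d$ in the direction $\mathbf n$, with $d\gg\omega^{-1}$ and $d\gg\omega R^2$. Choose $\mathbf e_1\times\mathbf e_2=\mathbf n$ and define $\mathbf e_\lambda=(\mathbf e_1+i\lambda\mathbf e_2)/\sqrt2$ for $\lambda=\pm1$. For any vector we write $V_\lambda=\mathbf e_\lambda^*\cdot\mathbf V$ and $V_n=\mathbf n\cdot\mathbf V$.

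The amplitude for emitting helicity $2\lambda$ is

$$\mathcal A_\lambda=e^*_{\lambda i}e^*_{\lambda j}\int d^3x\,e^{-i\omega\mathbf n\cdot\mathbf x}\,\delta T_{ij}=\mathcal A^{\rm D}_\lambda+\mathcal A^\star_\lambda , \tag{9}$$

where the two terms come from $T_{\rm D}$ and $T_\star$. Terms proportional to $\delta_{ij}$ drop out. The retarded solution of the linearized Einstein equation [18] gives the strain and the luminosity,

$$h_c^2\equiv\langle h_+^2+h_\times^2\rangle=\frac{4G^2}{d^2}\sum_\lambda|\mathcal A_\lambda|^2,\qquad \frac{dL_{\rm GW}}{d\Omega}=\frac{G\omega^2}{4\pi}\sum_\lambda|\mathcal A_\lambda|^2 . \tag{10}$$

### C. The dark amplitude

The background has no electric field and no time component of $A'$. Linearizing Eq. (4), using Eq. (6) and omitting $\delta_{ij}$ terms, we find

$$\delta T^{\rm D}_{ij}=-2\,B_{{\rm S}(i}\,(\nabla\times\delta\mathbf A')_{j)}-2\,(\nabla\times\mathbf B_{\rm S})_{(i}\,\delta A'_{j)} . \tag{11}$$

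Parentheses denote symmetrization with weight $1/2$. The first term is the Maxwell stress kept in Ref. [3], and it is proportional to $k$. The second comes from the mass term and survives at $k=0$.

With the momentum transfer $\mathbf q=\omega\mathbf n-\mathbf k$, Eq. (9) becomes

$$\mathcal A^{\rm D}_\lambda=-2i\left[\tilde B_{{\rm S}\lambda}\,(\mathbf k\times\mathbf a)_\lambda+(\mathbf q\times\tilde{\mathbf B}_{\rm S})_\lambda\,a_\lambda\right].$$

We now use the identity $(\mathbf V\times\mathbf W)_\lambda=i\lambda(V_\lambda W_n-V_nW_\lambda)$, together with $q_\lambda=-k_\lambda$ and $q_n=\omega-k_n$. The terms containing $k_n$ cancel, leaving

$$\mathcal A^{\rm D}_\lambda=-2\lambda\left[\omega\tilde B_{{\rm S}\lambda}a_\lambda+k_\lambda\big(\tilde B_{{\rm S}n}a_\lambda-\tilde B_{{\rm S}\lambda}a_n\big)\right].$$

Finally, $q^2+m^2=2\omega^2(1-v_n)$ and $m^2=\omega^2(1-v^2)$, so Eq. (6) gives

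$$\boxed{\;\mathcal A^{\rm D}_\lambda=-\lambda\,\epsilon\,\omega\,\frac{1-v^2}{1-v_n}\left[\tilde B_\lambda a_\lambda+v_\lambda\big(\tilde B_na_\lambda-\tilde B_\lambda a_n\big)\right]_{\mathbf q=\omega\mathbf n-\mathbf k}\;} \tag{12}$$

This expression is exact in $v$, in $mR$ and in the field geometry. It involves only the ordinary magnetic field, so $\mathbf B_{\rm S}$ never has to be computed in position space. For $v\ll1$ and $kR\ll1$ it reduces to

$$\mathcal A^{\rm D}_\lambda=-\lambda\,\epsilon\,m\,\tilde B_\lambda(m\mathbf n)\,a_\lambda . \tag{13}$$

The graviton takes one unit of helicity from the dark photon spin and one from the static field. The field also supplies its momentum, so the dark photon does not need to move. Appendix A checks the result in the mass basis.

### D. The stellar amplitude

Including the Newtonian gravitational stress, and again omitting $\delta_{ij}$ terms, the star contributes

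$$\delta T^\star_{ij}=-2B_{(i}\,\delta B_{j)}+\frac{1}{2\pi G}\,\partial_{(i}\Phi\,\partial_{j)}\delta\Phi . \tag{14}$$

We evaluate this in two overlapping regimes.

**Case A: Above the stellar modes.** Here inertia dominates Eq. (8), so $\boldsymbol\xi\simeq-\mathbf f/(\rho_\star\omega^2)$ and $|\boldsymbol\xi|\lesssim\epsilon|\mathbf a|B/\rho_\star$. Let the field vary on a scale $\ell$, and let $v_A^2=B^2/\rho_\star$. The two terms in Eq. (14) are then of order $\epsilon|\mathbf a|B/\ell$ times $v_A^2$ and $|\Phi|$, respectively. The dark stress (11) is of order $\epsilon|\mathbf a|B/\ell$ times $\min(1,m^2\ell^2)$. Power counting gives

$$\frac{|\mathcal A^\star|}{|\mathcal A^{\rm D}|}\sim\left(v_A^2+|\Phi|\right)\left[1+(m\ell)^{-2}\right], \tag{15}$$

away from the zeros and the far tail of $\tilde{\mathbf B}$.

In the solar core $v_A^2\lesssim10^{-8}$, $|\Phi|\sim10^{-5}$ and $\ell\sim0.3R_\odot$. The trapped solar modes end near 5 mHz. The estimate (15) is below about one percent at 10 mHz and about $10^{-5}$ at 0.4 Hz. In this regime Eq. (12) is the full amplitude to that accuracy.

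**Case B: Long wavelengths, $mR\ll1$.** The phase in Eq. (9) can now be dropped inside the star. Mass and momentum conservation, with the external force (7), give the tensor virial identity

$$\int d^3x\,\delta T^\star_{ij}=-\frac{\omega^2}{2}\,\delta Q_{ij}-\int d^3x\,x_{(i}f_{j)},\qquad \delta Q_{ij}=2\int d^3x\,\rho_\star\,x_{(i}\xi_{j)} .$$

Defining $\boldsymbol\zeta_\lambda=\mathbf e_\lambda(\mathbf e_\lambda\cdot\mathbf x)$, we can write this as

$$\mathcal A^\star_\lambda=-\omega^2\langle\boldsymbol\zeta_\lambda,\boldsymbol\xi\rangle-\langle\boldsymbol\zeta_\lambda,\mathbf f/\rho_\star\rangle . \tag{16}$$

The dark amplitude also simplifies. A confined, divergence-free field satisfies $\int\mathbf B\cdot\nabla x_i=0$ and $\int\mathbf B\cdot\nabla(x_ix_j)=0$. Hence $\int\mathbf B=0$ and

$$\int d^3x\,x_iB_j=\varepsilon_{ijk}\tau_k,\qquad \boldsymbol\tau\equiv\frac12\int d^3x\;\mathbf x\times\mathbf B . \tag{17}$$

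It follows that $\tilde{\mathbf B}(\mathbf q)\simeq i\,\mathbf q\times\boldsymbol\tau$, and therefore $\tilde B_\lambda(m\mathbf n)\simeq\lambda m\tau_\lambda$. Eq. (17) also gives $\int x_i(\mathbf a\times\mathbf B)_j=a_i\tau_j-\delta_{ij}\,\mathbf a\cdot\boldsymbol\tau$. Substituting these relations into Eqs. (13) and (7), we find

$$\mathcal A^{\rm D}_\lambda=-\epsilon m^2\tau_\lambda a_\lambda=\langle\boldsymbol\zeta_\lambda,\mathbf f/\rho_\star\rangle . \tag{18}$$

The dark amplitude thus cancels the last term of Eq. (16). The total is

$$\boxed{\;\mathcal A_\lambda=\Big\langle\boldsymbol\zeta_\lambda,\;\frac{\omega^2}{\omega^2-\hat O}\;\frac{\mathbf f}{\rho_\star}\Big\rangle\;} \tag{19}$$

The omitted terms are smaller than $\epsilon m^2|\mathbf a|\int d^3x\,|\mathbf x||\mathbf B|$ by a factor $mR$, $v$ or $|\Phi|$.

Eq. (19) tends to Eq. (18) at high frequency, so it matches Case A. It has poles at the stellar eigenfrequencies. A mode of frequency $\omega_n\gg\omega$ contributes only with the factor $\omega^2/\omega_n^2$. A star that is stiff on the time scale $1/m$ therefore does not convert at leading order.

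### E. The luminosity

For unpolarized DPDM, $\langle a_ia_j^*\rangle=2\rho_{\rm DM}\delta_{ij}/3m^2$. Since $\tilde{\mathbf B}(m\mathbf n)$ is orthogonal to $\mathbf n$, Eqs. (10) and (13) give, in Case A,

$$h_c=\frac{G\epsilon}{d}\sqrt{\frac{8\rho_{\rm DM}}{3}}\;\big|\tilde{\mathbf B}(m\mathbf n)\big| . \tag{20}$$

To leading order, the strain does not depend on the halo velocity distribution.

Define the magnetic energy spectrum by $E_B(q)=\frac{q^2}{16\pi^3}\int d\Omega\,|\tilde{\mathbf B}(\mathbf q)|^2$. By Parseval's theorem, $\int_0^\infty E_B\,dq$ is the magnetic energy $U_B$. Integrating Eq. (10) over angles, we obtain

$$L_{\rm GW}=\frac{8\pi^2}{3}\,G\epsilon^2\rho_{\rm DM}\,E_B(m). \tag{21}$$

The conversion cross section $L_{\rm GW}/(\rho_{\rm DM}v)$ scales as $1/v$, as is usual for an exothermic reaction at threshold.

## IV. The Planar Limit and Comparison with the Unitary Evolution Solution

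To isolate the effect of the mass term, we adopt the geometry of Ref. [3] and neglect the fluid motion. Take $\mathbf B_{\rm S}=B_{\rm S}(z)\,\hat{\mathbf x}$, $\delta\mathbf A'=A(z)\,\hat{\mathbf x}$ and $h_{xy}=\kappa\tilde h(z)$. Eq. (11) gives $\delta T_{xy}=-\partial_z(B_{\rm S}A)$. The interaction $-\tfrac12h_{\mu\nu}T^{\mu\nu}$ is then $\kappa\tilde h\,\partial_z(B_{\rm S}A)$, and the equations of motion are

$$(\Box+m^2)A+\kappa B_{\rm S}\,\partial_z\tilde h=0,\qquad \Box\tilde h-\kappa\,\partial_z(B_{\rm S}A)=0 . \tag{22}$$

The first equation is that of Ref. [3]. In the second, Ref. [3] has $B_{\rm S}\partial_zA$ in place of $\partial_z(B_{\rm S}A)$. The two forms agree for a uniform field. However, a slow dark photon converts by taking momentum $\omega-k$ from the field, so the gradient of $B_{\rm S}$ is the dominant term.

At fixed frequency, Eq. (22) conserves the flux

$$j={\rm Im}\left[A^*\partial_zA+\tilde h^*\left(\partial_z\tilde h+\kappa B_{\rm S}A\right)\right]$$

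for every profile $B_{\rm S}(z)$, as direct differentiation shows. In terms of $\chi=(\partial_z\tilde h+\kappa B_{\rm S}A)/\omega$, the system is exactly equivalent to

$$\Box\chi+\kappa\omega B_{\rm S}A=0,\qquad (\Box+m^2+\kappa^2B_{\rm S}^2)A+\kappa\omega B_{\rm S}\,\chi=0 .$$

This has the form of axion-photon mixing [2], with an off-diagonal element $\kappa\omega B_{\rm S}$ that does not vanish as $k\to0$.

To first order in $\kappa$, we solve the second equation in (22) with the outgoing Green's function $ie^{i\omega|z-z'|}/2\omega$ and integrate by parts. The flux ratio $\omega|\tilde h|^2/k|A|^2$ for forward and backward emission is

$$P_\pm=\frac{\kappa^2}{4v}\left|\int dz\,B_{\rm S}(z)\,e^{i(k\mp\omega)z}\right|^2 . \tag{23}$$

For any profile, comparison with Eq. (1) gives

$$\frac{P_+}{P_{\rm UE}}=\frac{(1+v)^2}{4v^2}. \tag{24}$$

The ratio is 1 for relativistic particles and $2.5\times10^5$ for $v=10^{-3}$. The latter is a factor of 500 in the strain. As $v\to0$, the backward wave, which a forward evolution omits, becomes as strong as the forward one.

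Reciprocity gives a check that does not use Eq. (4). Send in a GW and solve the first equation in (22), which both treatments share. With the Green's function $ie^{ik|z-z'|}/2k$, the probability for ${\rm GW}\to A'$ is exactly $P_+$. The graviton equation of Ref. [3] instead gives $v^2P_+$ for $A'\to{\rm GW}$, which would violate detailed balance.

## V. Characteristic Strain from the Sun

For $10^{-2}\ {\rm Hz}\lesssim f\lesssim1\ {\rm Hz}$, Case A applies, the Earth is in the far zone, and gravitational focusing is small. Eq. (20) can then be used directly.

### A. Closed form for the solar field

We use the same toroidal field as Ref. [3], $\mathbf B=B_0(r)\sin\theta\,\hat{\boldsymbol\phi}$. In the radiative zone [19],

$$B_0=B_{\rm rad}\,K\,s^2(1-s^2)^p,\qquad s=r/r_1\le1 ,$$

with $r_1=0.712R_\odot$, $p=8.12$ and $K=(1+p)(1+1/p)^p=23.4$. The angular integration gives

$$\tilde{\mathbf B}(\mathbf q)=-4\pi i\,(\hat{\mathbf z}\times\hat{\mathbf q})\int dr\,r^2B_0(r)\,j_1(qr).$$

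We expand $j_1$ in powers and use $\int_0^1s^{5+2l}(1-s^2)^p\,ds=(3)_l/[(p+1)_3\,(p+4)_l]$, where $(\cdot)_l$ is the Pochhammer symbol. The result is

$$\tilde{\mathbf B}=i\,(\mathbf q\times\hat{\mathbf z})\,\tau\,F(qr_1),\qquad F(y)={}_1F_2\!\left(3;\tfrac52,\,p+4;\,-\tfrac{y^2}{4}\right), \tag{25}$$

$$\tau=\frac{4\pi}{3}\,\frac{KB_{\rm rad}r_1^4}{(p+1)_3}=0.0956\,B_{\rm rad}r_1^4 .$$

For an observer at 1 AU and polar angle $\theta$, Eq. (20) becomes

$$h_c=2.2\times10^{-26}\,\epsilon\;y|F(y)|\,\sin\theta\left(\frac{B_{\rm rad}}{3\times10^7\,{\rm G}}\right)\left(\frac{\rho_{\rm DM}}{0.4\,{\rm GeV/cm^3}}\right)^{1/2}, \tag{26}$$

where $y=f/(0.0963\ {\rm Hz})$. The series

$$F=1-0.02475\,y^2+2.695\times10^{-4}y^4-1.767\times10^{-6}y^6+7.97\times10^{-9}y^8-\dots$$

shows that $yF$ rises linearly and peaks at $y=4.36$, where it equals 2.68. For the reference values and $\theta=\pi/2$,

$$h_c^{\max}=6.0\times10^{-26}\,\epsilon\qquad\text{at}\qquad f=0.42\ {\rm Hz}. \tag{27}$$

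The tachocline and convective fields of Ref. [3] change this value by less than 2%, as follows from $|j_1|<0.44$.

### B. Resonances with solar oscillations

At millihertz frequencies we use Eq. (19). Suppose the magnetic field is weak enough that the modes are those of a spherical star. Only the quadrupole modes then contribute, and Appendix B gives

$$\mathcal A_\lambda=-\epsilon m^2\tau_\lambda a_\lambda\,\mathcal R(\omega),\qquad \mathcal R=\sum_n\frac{w_n\,\omega^2}{\omega^2-\omega_n^2+i\omega\gamma_n}, \tag{28}$$

where we have added a damping rate $\gamma_n$ for each mode. In terms of the radial and horizontal eigenfunctions $\xi_r$ and $\xi_h$, the weights are

$$w_n=\frac25\;\frac{\int dr\,\rho_\star r^3(\xi_r+3\xi_h)\;\int dr\,r^2B_0\,(\xi_r+3\xi_h)}{\int dr\,\rho_\star r^2(\xi_r^2+6\xi_h^2)\;\int dr\,r^3B_0},\qquad \sum_nw_n=1 . \tag{29}$$

The far-zone strain (26) is multiplied by $|\mathcal R|$. Below about 0.3 mHz the Earth is in the near zone, where the observable is the tidal field of the same $\delta Q_{ij}$ [14, 15].

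Consider an isolated resonance. If the mode is broader than the dark matter line, the peak value is $|\mathcal R|=|w_n|\,\omega_n/\gamma_n$. If it is narrower, we average over the normalized dark matter line shape $\Pi(\omega)$, whose height is of order $1/mv^2$. The Lorentzian integral gives

$$\langle|\mathcal R|^2\rangle=\frac{\pi\,w_n^2\,\omega_n^2\,\Pi(\omega_n)}{2\gamma_n}. \tag{30}$$

A homogeneous incompressible star of mass $M$ is a solvable example. There $\boldsymbol\zeta_\lambda$ is itself the Kelvin mode, so Eq. (19) gives $\mathcal R=\omega^2/(\omega^2-4GM/5R^3)$ for any weak confined field. The weights for the real Sun require numerical eigenfunctions, and we have not evaluated them.

### C. An upper bound for arbitrary internal fields

The solar core field is unknown, so a bound that does not depend on its shape is useful. Let $V=4\pi R^3/3$. Appendix C proves that every field confined to the ball satisfies

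$$|\tilde{\mathbf B}(\mathbf q)|^2\le2U_BV\,\Gamma(qR),\qquad \Gamma=\max(\Gamma_{\rm even},\Gamma_{\rm odd}), \tag{31}$$

$$\Gamma_{\rm even/odd}(x)=\frac{3}{2x^2}\sum_{l\ge2,\ l\ {\rm even/odd}}(l^2-1)(2l+1)\,j_l^2(x).$$

For each $\mathbf q$, some divergence-free field attains equality, although it need not be a stable MHD equilibrium. The function $\Gamma$ never exceeds 1 and behaves as $x^2/10$ at small $x$.

Eq. (20) now gives the sharp bound

$$h_c\le\frac{4G\epsilon}{d}\sqrt{\frac{\rho_{\rm DM}U_BV\,\Gamma}{3}}=3.8\times10^{-25}\,\epsilon\,\sqrt{\Gamma(mR_\odot)}\left(\frac{U_B}{10^{45}\,{\rm erg}}\right)^{1/2}, \tag{32}$$

for the same $d$ and $\rho_{\rm DM}$ as above. The benchmark field has $U_B=1.2\times10^{45}$ erg.

The virial theorem requires $U_B$ to be smaller than the magnitude of the gravitational energy [20], which is below $10^{49}$ erg for the Sun. Hence $h_c<4\times10^{-23}\,\epsilon$ between $10^{-2}$ Hz and 1 Hz, whatever the internal field is.

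Proposed decihertz detectors have a noise level of order $10^{-24}\ {\rm Hz}^{-1/2}$ [21]. Over one dark matter coherence time, about $10^6$ s, this corresponds to a strain of order $10^{-27}$. For $\epsilon=10^{-5}$, the larger benchmark of Ref. [3], Eq. (27) is three orders of magnitude smaller. Only a field close to the virial limit could approach this sensitivity.

## VI. Conclusions

We have derived the amplitude for dark photon dark matter to convert into gravitational waves in a magnetized star, using a conserved stress tensor and the full three-dimensional geometry. The Proca mass term removes the velocity suppression of the earlier result. In planar geometry it increases the probability by $(1+v)^2/4v^2$ and restores detailed balance.

Above the stellar modes, the amplitude is given by Eq. (12), and the luminosity measures the magnetic energy spectrum at $q=m$. At long wavelengths it is given by Eq. (19), which contains the stellar resonances and the cancellation below them. For the Sun we obtained the strain in closed form and a sharp bound over all internal fields.

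The benchmark signal remains below projected sensitivities. Our results assume a nonrotating, weakly gravitating star with a confined field. Frequencies well above 1 Hz require gravitational focusing to be included, and neutron stars require a relativistic treatment with an exterior field.

## Appendix A: The Source in the Mass Basis

To first order in $\epsilon$, the mass eigenstates are $A=A_{\rm I}+\epsilon A_{\rm S}$ and $A'$. Their static magnetic fields are $\mathbf B$ and $\mathbf B_{\rm S}-\epsilon\mathbf B$. With $\mathbf b=\nabla\times\delta\mathbf A'$, their oscillating magnetic fields are $\delta\mathbf B+\epsilon\mathbf b$ and $\mathbf b$. The Maxwell stress of $A$ plus the Proca stress of $A'$ is

$$-2B_{(i}(\delta B+\epsilon b)_{j)}-2(B_{\rm S}-\epsilon B)_{(i}b_{j)}+2m^2\bar A'_{(i}\,\delta A'_{j)} .$$

The terms $\epsilon B_{(i}b_{j)}$ cancel. By Eq. (6), what remains is Eq. (11) plus the magnetic term of Eq. (14).

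## Appendix B: The Mode Weights

A quadrupole mode has the form $\boldsymbol\xi=\xi_rY\hat{\mathbf r}+\xi_h\,r\nabla Y$, with $Y=S_{ij}\hat r_i\hat r_j$. Here $S$ runs over an orthonormal basis of real, symmetric, traceless tensors. Using $r\nabla Y=2(S\hat{\mathbf r}-Y\hat{\mathbf r})$, we find

$$\int d\Omega\,\hat r_i\xi_j=\frac{8\pi}{15}S_{ij}\,(\xi_r+3\xi_h),\qquad \int d\Omega\,|\boldsymbol\xi|^2=\frac{8\pi}{15}\,(\xi_r^2+6\xi_h^2).$$

For the toroidal field, $\mathbf f=-\epsilon m^2B_0\,[\hat{\mathbf z}(\mathbf a\cdot\hat{\mathbf r})-a_z\hat{\mathbf r}]$. The two overlaps are therefore

$$\langle\boldsymbol\zeta_\lambda,\boldsymbol\xi\rangle=\frac{8\pi}{15}\,S_{ij}e^*_{\lambda i}e^*_{\lambda j}\int dr\,\rho_\star r^3(\xi_r+3\xi_h),$$

$$\langle\boldsymbol\xi,\mathbf f/\rho_\star\rangle=-\epsilon m^2\,\frac{8\pi}{15}\,S_{ij}a_i\hat z_j\int dr\,r^2B_0\,(\xi_r+3\xi_h).$$

We insert the normalized modes into Eq. (19). Because $e^*_{\lambda i}e^*_{\lambda j}$ is symmetric and traceless, the sum over the five tensors $S$ gives $a_\lambda\hat z_\lambda$. With $\tau=\frac{4\pi}{3}\int dr\,r^3B_0$, this yields Eqs. (28) and (29).

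Completeness of the modes and Eq. (18) give $\sum_nw_n=1$. As a check, the Kelvin mode has $\xi_r=2r$ and $\xi_h=r$, for which Eq. (29) gives $w=1$.

## Appendix C: Proof of the Upper Bound

Take $\mathbf q$ along $\hat{\mathbf z}$, so that $\tilde B_z=0$. Then

$$|\tilde{\mathbf B}|^2=\sum_{\alpha=1}^4\Big(\int\mathbf B\cdot\mathbf g_\alpha\Big)^2,\qquad \mathbf g_\alpha\in\{\hat{\mathbf x}\cos qz,\ \hat{\mathbf x}\sin qz,\ \hat{\mathbf y}\cos qz,\ \hat{\mathbf y}\sin qz\}.$$

All integrals and norms below are taken over the ball.

A confined, divergence-free field is orthogonal to every gradient. We may therefore replace $\mathbf g_\alpha$ by its Helmholtz projection $\bar{\mathbf g}_\alpha=\mathbf g_\alpha-\nabla\varphi_\alpha$. Here $\varphi_\alpha$ is harmonic and satisfies $\partial_r\varphi_\alpha=\hat{\mathbf r}\cdot\mathbf g_\alpha$ at $r=R$.

The four fields $\bar{\mathbf g}_\alpha$ have different parities under the three coordinate reflections, so they are mutually orthogonal. Bessel's inequality gives

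$$|\tilde{\mathbf B}|^2\le2U_B\max_\alpha\|\bar{\mathbf g}_\alpha\|^2 .$$

Each $\bar{\mathbf g}_\alpha$ is divergence free and tangent to the boundary, so it is itself an admissible field. The one with the largest norm attains equality.

It remains to compute these norms. By symmetry it suffices to treat the two fields along $\hat{\mathbf x}$. Set $x=qR$. Differentiating the plane-wave expansion with respect to $\theta$ gives, at $r=R$,

$$\hat{\mathbf r}\cdot\hat{\mathbf x}\,e^{iqz}=\sum_{l\ge1}i^{\,l+1}\sigma_l,\qquad \sigma_l=\frac{(2l+1)\,j_l(x)}{x}\,\cos\phi\;\partial_\theta P_l(\cos\theta).$$

Odd $l$ make up the cosine field and even $l$ the sine field. Each $\sigma_l$ is a spherical harmonic of degree $l$, with

$$N_l\equiv\int d\Omega\,\sigma_l^2=\frac{2\pi\,l(l+1)(2l+1)\,j_l^2(x)}{x^2}.$$

The harmonic function with boundary derivative $\sigma_l$ is $(R/l)(r/R)^l\sigma_l$. Hence $\|\nabla\varphi\|^2=R^3\sum N_l/l$, where the sum runs over the relevant parity of $l$.

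Next write $\mathbf g=\hat{\mathbf x}\,u(z)$, and let $x_1$ be the coordinate along $\hat{\mathbf x}$. The divergence theorem applied to $x_1u^2\hat{\mathbf x}$ gives

$$\|\mathbf g\|^2=R^3\int d\Omega\,(\hat{\mathbf r}\cdot\mathbf g)^2=R^3\sum N_l .$$

Since $\bar{\mathbf g}$ is orthogonal to $\nabla\varphi$,

$$\|\bar{\mathbf g}\|^2=\|\mathbf g\|^2-\|\nabla\varphi\|^2=R^3\sum\Big(1-\frac1l\Big)N_l=V\,\Gamma_{\rm even/odd}(x).$$

This proves Eq. (31). The inequality $\Gamma\le1$ follows from $\|\bar{\mathbf g}\|^2\le\|\mathbf g\|^2\le V$, and the $l=2$ term gives $\Gamma\simeq x^2/10$ at small $x$.

## References

[1] M. E. Gertsenshtein, Sov. Phys. JETP **14**, 84 (1962).

[2] G. Raffelt and L. Stodolsky, Phys. Rev. D **37**, 1237 (1988).

[3] T. Ai, Y. He, J. Liu, X. Ma and X.-P. Wang, arXiv:2407.11653. Our Eq. (1) follows from their Eqs. (35) and (42).

[4] V. Domcke and C. Garcia-Cely, Phys. Rev. Lett. **126**, 021104 (2021).

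[5] S. L. Adler, J. Gamboa, F. Méndez and J. López-Sarrión, arXiv:0801.4739.

[6] C. Smarra and P. Carenza, arXiv:2410.02662.

[7] W. K. De Logi and A. R. Mickelson, Phys. Rev. D **16**, 2915 (1977).

[8] V. Domcke, C. Garcia-Cely and S. M. Lee, arXiv:2507.16609.

[9] E. Masaki and J. Soda, Phys. Rev. D **98**, 023540 (2018).

[10] "Imprints of Dark Photons on Gravitational Wave Polarizations," arXiv:2409.10471.

[11] J. Hwang and H. Noh, arXiv:2503.20133.

[12] G. Marocco, arXiv:2110.02875.

[13] S. Xin and E. R. Most, arXiv:2406.02992.

[14] C. Cutler and L. Lindblom, arXiv:gr-qc/9601047.

[15] A. G. Polnarev, I. W. Roxburgh and D. Baskaran, arXiv:0904.1943.

[16] D. M. Siegel and M. Roth, arXiv:1103.0373.

[17] I. B. Bernstein, E. A. Frieman, M. D. Kruskal and R. M. Kulsrud, Proc. R. Soc. A **244**, 17 (1958); D. Lynden-Bell and J. P. Ostriker, Mon. Not. R. Astron. Soc. **136**, 293 (1967).

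[18] S. Weinberg, *Gravitation and Cosmology* (Wiley, 1972), Ch. 10.

[19] S. Couvidat, S. Turck-Chièze and A. G. Kosovichev, Astrophys. J. **599**, 1434 (2003).

[20] S. Chandrasekhar and E. Fermi, Astrophys. J. **118**, 116 (1953).

[21] K. Yagi and N. Seto, Phys. Rev. D **83**, 044011 (2011).
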